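\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\re}{Re}

\title[Short proofs of two squeezing theorems]{Short proofs of two theorems
of Kim and Zhang on the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Liu, Sun and Yau \cite{LSY} and Yeung \cite{Y}, in their work on the
comparison of invariant metrics, singled out the complex manifolds that can be
placed, around each of their points, between two concentric balls of
comparable radii. The squeezing function of Deng, Guan and Zhang \cite{DGZ-1}
records the best ratio of these radii.

Write $\BB^n(c;r)$ for the open Euclidean ball in $\CC^n$ with center $c$ and
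radius $r$. For a domain $\Omega\subset\CC^n$ and $q\in\Omega$, the value
$\sigma_\Omega(q)$ of the {\it squeezing function} is the supremum of the
numbers $r$ for which some injective holomorphic map $f\colon\Omega\to\CC^n$
satisfies
$$
f(q)=0,\qquad \BB^n(0;r)\subset f(\Omega)\subset\BB^n(0;1).
$$
It is a biholomorphic invariant.

\begin{definition}[\cite{LSY, Y}]
A domain $\Omega$ is {\it holomorphic homogeneous regular} (HHR), or
{\it uniformly squeezing} (USq), when $\sigma_\Omega$ has a positive lower
bound.
\end{definition}

The paper \cite{KZ} of Kim and Zhang has two main theorems. We give short
proofs of both, in the general forms that they take there (Theorems
\ref{convex} and \ref{extreme} below). The first comes with an explicit
constant.

\begin{theorem}\label{thm-1}
Every bounded convex domain $\Omega\subset\CC^n$ is HHR. In fact
$\sigma_\Omega\ge 1/(2n+\sqrt n)$.
\end{theorem}

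A lower bound depending only on $n$ can also be read from the work of Frankel
\cite{Fr}. The simplest earlier proofs that we know are those of Nikolov and
Andreev \cite{NA} and of Bharali and Nikolov \cite{BN}. Like \cite{KZ}, they
construct an orthogonal frame by induction from nearest boundary points, use
that the supporting hyperplanes at these points form a triangular system, and
then estimate the inverse of this system. The constant obtained in \cite{BN}
is of order $2^{-n}/\sqrt n$. We replace these three steps by the maximization
of one determinant, a device borrowed from the classical proof of Auerbach's
lemma on normed spaces.

The second theorem concerns the boundary behavior.

\begin{theorem}\label{thm-2}
On a bounded strongly convex domain $\Omega\subset\CC^n$ with $\mathcal C^2$
boundary, $\sigma_\Omega(q)\to1$ as $q$ tends to any boundary point.
\end{theorem}

The argument of \cite{KZ} recenters the domain at the boundary point nearest
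to $q$, rescales it, and compares it with several auxiliary domains. The proof
of Deng, Guan and Zhang \cite{DGZ-2} uses an iterated chain of transformations
due to Fridman and Ma \cite{FM}, and follows its dependence on a moving
boundary point. Both need enclosing balls at all nearby boundary points. We
apply one quadratic map, independent of $q$, and then one explicit linear
fractional map. Taylor's formula supplies all the estimates.

The proofs in Sections 2 and 3 use no result from the papers just cited.
Section 4 contains complements and further attributions.

\section{Convex domains are uniformly squeezing}

A Kobayashi hyperbolic domain, and in particular a bounded one, contains no
complex affine line. Hence the next statement includes Theorem \ref{thm-1} as
well as \cite[Theorem 2.1]{KZ}.

\begin{theorem}\label{convex}
If a convex domain $\Omega\subset\CC^n$ contains no complex affine line, then
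$$
\sigma_\Omega(q)\ge\frac1{2n+\sqrt n}\qquad\text{for all } q\in\Omega.
$$
\end{theorem}

\noindent{\bf Proof.} Translate $q$ to the origin. There are three steps.
\medskip

{\bf Step 1. The polar set.}
Let $K$ be the set of complex linear functionals $\ell$ with $\re\ell\le1$ on
$\Omega$. It is closed, and it is bounded because $\Omega$ contains a ball
about $0$. Since $\Omega$ is open and convex, the separation theorem gives
\begin{equation}\label{polar}
\Omega=\{z\in\CC^n\colon \re\ell(z)<1\text{ for all }\ell\in K\}.
\end{equation}
A vector $v$ annihilated by all of $K$ satisfies $\CC v\subset\Omega$, so
$v=0$. Thus $K$ spans the dual space of $\CC^n$.
\medskip

{\bf Step 2. The largest determinant.}
Choose $\ell_1,\dots,\ell_n\in K$ maximizing $|\det(\ell_1,\dots,\ell_n)|$. The
maximum is positive, so we may take $\ell_1,\dots,\ell_n$ as the coordinates
$z_1,\dots,z_n$. Let $\ell=\sum a_kz_k$ belong to $K$. Putting $\ell$ in the
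place of $\ell_k$ multiplies the determinant by $a_k$, so $|a_k|\le1$ for each
$k$. Now (\ref{polar}) yields
\begin{equation}\label{sandwich}
\{|z_1|+\dots+|z_n|<1\}\subset\Omega\subset\{\re z_1<1,\dots,\re z_n<1\}.
\end{equation}

{\bf Step 3. The Cayley transform.}
We finish as in \cite{KZ, BN}. The map $\Psi$ with components
$w_k=z_k/(2-z_k)$ fixes $0$ and sends the last set in (\ref{sandwich})
biholomorphically onto the unit polydisc. Its inverse is $z_k=2w_k/(1+w_k)$.
If $\|w\|<r:=1/(2\sqrt n+1)$, then
$$
\sum_{k=1}^n|z_k|\le\frac{2\sqrt n\,\|w\|}{1-\|w\|}<1 .
$$
Hence $\BB^n(0;r)\subset\Psi(\Omega)\subset\BB^n(0;\sqrt n)$, and
$\sigma_\Omega(0)\ge r/\sqrt n$. \hfill$\Box$

\section{Boundary behavior at spherically-extreme points}

\begin{definition}[\cite{KZ}]
A boundary point $p$ of a domain $\Omega\subset\CC^n$ is
{\it spherically-extreme} if $\partial\Omega$ is of class $\mathcal C^2$ near
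$p$, and $\Omega$ lies in a ball whose boundary sphere passes through $p$.
\end{definition}

The following is \cite[Theorem 3.1]{KZ}.

\begin{theorem}\label{extreme}
If $p$ is a spherically-extreme boundary point of a domain
$\Omega\subset\CC^n$, then
$$
\lim_{\Omega\ni q\to p}\sigma_\Omega(q)=1.
$$
\end{theorem}

This contains Theorem \ref{thm-2}. Indeed, let $\Omega$ be bounded and strongly
convex, with $p=0$ and $\Omega\subset\{\re z_1>0\}$. An inequality
$\|z\|^2\le C\re z_1$ holds on $\overline\Omega$ near $0$. Applied to $tz$ for
a fixed small $t>0$, it gives $\|z\|^2\le (C/t)\re z_1$ on all of
$\overline\Omega$. This says that $\Omega$ lies in a ball whose boundary passes
through $0$.
\medskip

\noindent{\bf Proof.} There are four steps. Write $z=(z_1,z')$ with
$z'\in\CC^{n-1}$. When $n=1$, all terms in $z'$ are absent.
\medskip

{\bf Step 1. Coordinates.}
After a translation and a unitary map, $p=0$ and the enclosing ball has center
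$(R,0,\dots,0)$ with $R>0$. Thus $\|z\|^2\le2R\re z_1$ on $\overline\Omega$.
Near $0$ we have $\Omega=\{\rho<0\}$ for a $\mathcal C^2$ function
\begin{equation}\label{rho}
\rho(z)=-2\re z_1+H(z')+2\re Q(z')+O(|z_1|\,\|z\|)+o(\|z\|^2),
\end{equation}
where $H$ is a Hermitian form and $Q$ is a holomorphic quadratic form. Note
that the two error terms are $o(|z_1|+\|z'\|^2)$.

Let $v\in\CC^{n-1}$. If $2a>H(v)+2\re Q(v)$, then $(at^2,tv)\in\Omega$ for
small $t>0$, and so $\|v\|^2\le2Ra$. Therefore
$H(v)+2\re Q(v)\ge\|v\|^2/R$. Replacing $v$ by a suitable $e^{i\theta}v$, we
get $H(v)\ge2|Q(v)|+\|v\|^2/R$. After a linear change of $z'$ we thus have, for
some constant $C>0$,
\begin{equation}\label{normal}
H(z')=\|z'\|^2\ge2|Q(z')|,
\qquad\text{and}\qquad
\|z\|^2\le C\re z_1\ \text{ on }\overline\Omega .
\end{equation}

{\bf Step 2. The quadratic map.}
For $N>0$ put
$$
\Phi(z)=\big(z_1+Nz_1^2-Q(z'),\ z'\big).
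$$
If $\Phi(z)=\Phi(\zeta)$, then $z'=\zeta'$ and
$(z_1-\zeta_1)(1+N(z_1+\zeta_1))=0$. So $\Phi$ is injective on the neighborhood
$\{\re z_1>-1/(2N)\}$ of $\overline\Omega$.
\medskip

\noindent{\bf Claim.} {\it For large $N$, the first component of $\Phi$ has no
zero in $\overline\Omega\setminus\{0\}$.}
\medskip

Suppose that $z$ is such a zero, so that $Q(z')=z_1(1+Nz_1)$. By
(\ref{normal}), the number $u:=\re z_1$ is positive and
$$
|z_1|(1+Nu)\le|Q(z')|\le\|z'\|^2\le Cu .
$$
This gives $|z_1|+\|z'\|^2\le2Cu$. It also gives $Nu\le C$, whence
$\|z\|^2\le C^2/N$. Consequently, once $N$ exceeds a bound independent of $z$,
the expansion (\ref{rho}) applies at $z$ with a total error of at most $u$.
Next, any complex numbers $a,b$ satisfy
$$
|ab|+\re(ab)\ge\re(a\bar b)+\re(ab)=2\re a\,\re b .
$$
With $a=z_1$ and $b=1+Nz_1$ this shows that $|Q(z')|+\re Q(z')\ge2u$. Hence
$$
\rho(z)\ge-2u+2|Q(z')|+2\re Q(z')-u\ge u>0,
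$$
which is impossible for $z\in\overline\Omega$. The Claim is proved.
\medskip

Fix such an $N$, and replace $\Omega$ by $\Phi(\Omega)$ and $\rho$ by
$\rho\circ\Phi^{-1}$. By biholomorphic invariance it suffices to prove the
theorem for this bounded domain, at $p=0$. The Claim now reads
\begin{equation}\label{global}
z_1\ne0\quad\text{on }\overline\Omega\setminus\{0\}.
\end{equation}
Since $z_1-Q(z')=\Phi_1(z)+O(|z_1|^2)$ and $\Phi(z)=z+O(\|z\|^2)$, the
expansion (\ref{rho}) becomes
\begin{equation}\label{local}
\rho(z)=-2\re z_1+P(z)+o(\|z\|^2),\qquad P(z)=\|z'\|^2+O(|z_1|\,\|z\|),
\end{equation}
where $P$ is a real quadratic form.
\medskip

{\bf Step 3. The linear fractional map.}
For $q\in\Omega$ near $0$, let $\lambda=-\rho(q)>0$ and define the affine map
$z\mapsto w$ by
$$
w_1=-\sum_{k=1}^n\frac{\partial\rho}{\partial z_k}(q)\,(z_k-q_k),
\qquad w'=z'-q' .
$$
As $q\to0$, we have $\lambda\to0$ and this map tends to the identity; in
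particular it is invertible. Set
$$
G(z)=(G_1,G')=\frac{(w_1,\ \sqrt\lambda\,w')}{\lambda+w_1}.
$$
Then $G(q)=0$. Off the hyperplane $\lambda+w_1=0$ the map $G$ is holomorphic
and injective, because $1-G_1=\lambda/(\lambda+w_1)$ determines $w_1$, and then
$G'$ determines $w'$.

The second derivatives of $\rho$ are continuous, so Taylor's formula at $q$
gives
$$
\rho(z)=-\lambda-2\re w_1+P(z-q)+o(\|z-q\|^2)\qquad\text{as }(z,q)\to(0,0).
$$
Here $w\to0$ and $z-q=w+o(\|w\|)$. By (\ref{local}), the last two terms
therefore add up to $\|w'\|^2+o(|w_1|+\|w'\|^2)$. Thus, given
$\epsilon\in(0,1)$, there is $\delta>0$ such that
\begin{equation}\label{taylor}
\big|\rho(z)+\lambda+2\re w_1-\|w'\|^2\big|\le\epsilon\,(|w_1|+\|w'\|^2)
\quad\text{if }\|z\|,\|q\|<\delta .
\end{equation}

{\bf Step 4. The image of the boundary.}
Fix $\epsilon$ and $\delta$. We show that, for all $q\in\Omega$ close enough to
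$0$, the denominator $\lambda+w_1$ has no zero on $\overline\Omega$ and
\begin{equation}\label{shell}
\frac1{1+\epsilon}\le\|G\|\le\frac1{1-\epsilon}\quad\text{on }\partial\Omega .
\end{equation}

On the compact set $\overline\Omega\setminus\BB^n(0;\delta)$, the function
$|z_1|$ has a positive lower bound by (\ref{global}). As $q\to0$, we have
$\lambda+w_1\to z_1$ and $G\to(1,0,\dots,0)$ uniformly on this set. So both
assertions hold there.

Now let $z\in\overline\Omega\cap\BB^n(0;\delta)$. If $w_1=-\lambda$, then
(\ref{taylor}) gives $\rho(z)\ge(1-\epsilon)(\lambda+\|w'\|^2)>0$, a
contradiction. So $\lambda+w_1\ne0$. If $z\in\partial\Omega$, put $\rho(z)=0$
in (\ref{taylor}) and multiply by $\lambda/|\lambda+w_1|^2$. Since
$\lambda(\lambda+2\re w_1)=|\lambda+w_1|^2-|w_1|^2$, the result is
$$
\big|1-\|G\|^2\big|\le\epsilon\,\big(|G_1|\,|1-G_1|+\|G'\|^2\big)
\le\epsilon\,\|G\|\,(1+\|G\|).
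$$
Hence $\big|1-\|G\|\big|\le\epsilon\|G\|$, which is (\ref{shell}).

Thus $G$ is holomorphic and injective near $\overline\Omega$, and $G(\Omega)$
is a bounded open set containing $0=G(q)$. Its boundary $G(\partial\Omega)$
lies in the shell given by (\ref{shell}). It follows that
$$
\BB^n\Big(0;\frac1{1+\epsilon}\Big)\subset G(\Omega)\subset
\BB^n\Big(0;\frac1{1-\epsilon}\Big).
$$
So $\sigma_\Omega(q)\ge(1-\epsilon)/(1+\epsilon)$ for all $q\in\Omega$ near
$0$. As $\epsilon$ was arbitrary and $\sigma_\Omega\le1$, the theorem follows.
\hfill$\Box$

\section{Remarks}

\subsection{On the two maps of Section 3}
The map $G$ is Pinchuk's dilation \cite{P} followed by a Cayley transform, as
in \cite{KZ}, except that it is centered at $q$ itself. Estimating the norm of
such a map along the boundary, near $p$ and away from $p$ separately, is also
the method of Forn{\ae}ss and Wold \cite{FW}. They obtain rates of convergence
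for $\mathcal C^3$ and $\mathcal C^4$ boundaries, and they take their global
normal form from the construction in \cite{DFW}.

Removing $Q$ by the shear $z_1\mapsto z_1-Q(z')$ is classical, and a large
multiple of $z_1^2$ also occurs in the support functions of Diederich and
Forn{\ae}ss \cite{DF}. The point of Step 2 is that this term secures the global
property (\ref{global}) while keeping the map injective. It does the work of
the iteration in \cite{FM, DGZ-2}. The shear alone would not suffice.

\begin{example}
Let $0<a<1/2$. The origin is spherically-extreme for the ellipsoid
$$
E=\{z\in\CC^2\colon |z_1|^2+|z_2|^2+2a\re z_2^2<2\re z_1\},
$$
and $Q=az_2^2$. No unitary change of coordinates removes this term. (It is not
displayed in formula (3.4) of the preprint version of \cite{KZ}.) The convex
hull of $E\cup\BB^2((a,1);a/2)$ agrees with $E$ near the origin, which is still
spherically-extreme. But $z_1-Q$ vanishes at the interior point $(a,1)$.
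\end{example}

\subsection{On strongly pseudoconvex domains}
Let $\Omega$ be bounded and strongly pseudoconvex with $\mathcal C^2$ boundary,
and let $p\in\partial\Omega$. By the theorem of Diederich, Forn{\ae}ss and Wold
\cite{DFW}, some holomorphic embedding of a neighborhood of $\overline\Omega$
into $\CC^n$ makes $p$ spherically-extreme. As observed in \cite{KZ, DGZ-2},
Theorem \ref{extreme} then gives $\sigma_\Omega(q)\to1$ as $q\to p$. This
corollary still depends on \cite{DFW}.

\subsection{On $\CC$-convex domains}
The proof in Section 2 also gives the theorem of \cite{NA}, with a polynomial
constant in place of the exponential one of \cite{BN}: {\it a $\CC$-convex
domain $\Omega\subset\CC^n$ containing no complex affine line satisfies
$\sigma_\Omega\ge1/(4n+2\sqrt n)$.} As in those papers, we use two standard
facts \cite[Theorems 2.3.9 and 2.3.6]{APS}. The complement of $\Omega$ is a
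union of complex hyperplanes, and the image of $\Omega$ under a nonzero linear
functional is simply connected.

Take $q=0$ and $K=\{\ell\colon1\notin\ell(\Omega)\}$. This set is bounded. It
is closed, since if $\ell(z)=1$ with $z\in\Omega$, then every $\tilde\ell$ near
$\ell$ takes the value $1$ at $z/\tilde\ell(z)\in\Omega$. By the first fact,
$\Omega=\{z\colon\ell(z)\ne1\text{ for all }\ell\in K\}$, so $K$ again spans
the dual space. The largest determinant now provides coordinates in which
$\Omega$ contains $\{\sum|z_k|<1\}$ and each $z_k$ omits the value $1$ on
$\Omega$. Let $g_k$ map the unit disc conformally onto the $k$-th projection of
$\Omega$, with $g_k(0)=0$. Koebe's one-quarter and growth theorems give
$|g_k(t)|\le4|t|/(1-|t|)^2$. For $\|w\|<r:=1/(4\sqrt n+2)$ we obtain
$$
\sum_{k=1}^n|g_k(w_k)|<\frac{4\sqrt n\,r}{1-2r}=1 .
$$
Hence the image of $\Omega$ under $(g_1^{-1},\dots,g_n^{-1})$ lies between
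$\BB^n(0;r)$ and $\BB^n(0;\sqrt n)$, as required. We do not claim that this
constant, or the one in Theorem \ref{convex}, is optimal.

\end{document}
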